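\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{asser}[theorem]{Assertion}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\be}{\bar\eta}

\title[Stirring perturbed by a voter model: a short proof]{A short proof
of the convergence of a stirring dynamics perturbed by a voter model to
the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jara and Landim that, in
dimension $d\le 3$, the rescaled density field of a gradient stirring
dynamics perturbed by a voter model converges to the stochastic heat
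equation. The proof needs no estimate on the entropy production, and it
gives convergence in the Skorohod topology also in dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

The study of density fluctuations in particle systems rests on the
Boltzmann-Gibbs principle of Brox and Rost \cite{BR}: once integrated in
space and time, a local observable may be replaced by a linear function
of the density. In equilibrium this follows from a variance bound for
additive functionals \cite[Chapter 11]{KL}. Out of equilibrium, it was
for a long time accessible only through duality or, in dimension one,
through a logarithmic Sobolev inequality \cite{CY}.

Jara and Menezes \cite{JM1,JM2} reached dimensions $d\le 3$ by sharpening
the relative entropy method of Yau \cite{Y}. Jara and Landim \cite{JL}
applied their approach to a gradient exclusion process perturbed by a
voter model. They proved that the density field converges to the
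stochastic heat equation in the Skorohod topology if $d\le 2$. For $d=3$
they obtained the convergence of the finite-dimensional distributions and
of the time integral of the field. Related results for other dynamics are
due to Funaki, Landim and Sethuraman \cite{FLS} and to Landim and
Sethuraman \cite{LS}. In both works the field is shown to be tight only in
a time-integrated sense.

The proof in \cite{JL} has three stages. The entropy production is
estimated first, by means of Yau's inequality and a flow of optimal energy.
This estimate is then combined with the Feynman-Kac formula to prove the
Boltzmann-Gibbs principle at a fixed time. Finally, tightness is obtained
by interpolating between moment bounds and applying the
Kolmogorov-\v{C}entsov criterion. It is the last stage which fails in
dimension $3$.

In this article the three stages are replaced by one. Given a nonlinear
observable $W$, we construct a penalty $U\ge 0$ for which the Feynman-Kac
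semigroup with potential proportional to $\pm W-U$ is a contraction in
$L^2$ of a Bernoulli measure. We then use the contraction twice.

Applied to the function $e^{\theta U/2}$, it bounds the expectation of $U$
at time $t$ by its own time integral. Gronwall's lemma thus controls the
penalty directly, and the entropy of the process is needed at time $0$
only. Applied to the constant function, it bounds an exponential moment of
the time integral of $\pm W-U$. On the exponential scale, a supremum over
time costs only a term of order $\log n$, where $n$ is the side of the
torus. The Boltzmann-Gibbs principle therefore holds uniformly in time,
and no modulus of continuity has to be estimated.

Two smaller changes shorten the rest. Averaging one coordinate at a time
over a box with unequal sides makes the flow lemma of \cite{JM1,JM2}
unnecessary. Also, the linear part of the drift is exactly diagonal in the
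Fourier basis, so that no discretization error appears.

Several ingredients are borrowed. The comparison of $W$ with a product of
two spatial averages, through a flow and an integration by parts, is due
to Jara and Menezes \cite{JM1,JM2}. So is the idea of subtracting the
resulting error terms inside a Feynman-Kac bound for a non-invariant
measure. Both are used in \cite{JL}. That errors of any order $o(n^{d/2})$
are affordable is stressed in \cite{LS}. Our bound on quadratic forms is
the Gaussian linearization argument of Hsu, Kakade and Zhang \cite{HKZ}.
All these steps are proved below; only textbook results are quoted.

\section{Notation and results}

Fix $d\le 3$, $0<\rho<1$ and $T>0$. Let $\bb T^d_n=(\bb Z/n\bb Z)^d$ and
$\Omega_n=\{0,1\}^{\bb T^d_n}$. We write $e_1,\dots,e_d$ for the canonical
basis, $\|\cdot\|$ for the $\ell^1$ norm on $\bb Z^d$, and $y\sim x$ for
nearest neighbours. The configuration $\sigma^x\eta$ is $\eta$ flipped at
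$x$, and $\sigma^{x,y}\eta$ is $\eta$ with the values at $x$ and $y$
swapped. Translations act by $(\tau_x\eta)_z=\eta_{x+z}$ and
$\tau_xf=f\circ\tau_x$.

A cylinder function is a function on $\{0,1\}^{\bb Z^d}$ of finitely many
coordinates. For $1\le j\le d$, let $c_j\ge\mf c_0>0$ be a cylinder
function which depends neither on $\eta_0$ nor on $\eta_{e_j}$. We assume
the gradient condition: there are cylinder functions $h_{j,k}$ such that
\begin{equation}\label{grad}
c_j(\eta)\,[\eta_{e_j}-\eta_0]\;=\;\sum_{k=1}^d
\{\tau_{e_k}h_{j,k}-h_{j,k}\}(\eta)\;.
\end{equation}
The stirring and the voter generators are
\begin{align*}
(L^S_ng)(\eta)\;&=\;\sum_{x\in\bb T^d_n}\sum_{j=1}^d c_j(\tau_x\eta)\,
[g(\sigma^{x,x+e_j}\eta)-g(\eta)]\;,\\
(L^V_ng)(\eta)\;&=\;\sum_{x\in\bb T^d_n}\sum_{y\sim x}(\eta_y-\eta_x)^2\,
[g(\sigma^x\eta)-g(\eta)]\;.
\end{align*}
Throughout, $(a_n)$ is a sequence of positive numbers such that
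\begin{equation}\label{an}
a_n\to\infty\;,\qquad a_n/\log n\to 0\;.
\end{equation}
Let $\eta^n(t)$ be the Markov chain with generator
$L_n=n^2L^S_n+a_nL^V_n$. Its law and expectation, when it starts from
$\mu$, are denoted by $\bb P_\mu$ and $\bb E_\mu$.

Let $\nu=\nu^n_\rho$ be the Bernoulli product measure of density $\rho$ on
$\Omega_n$. It is reversible for $L^S_n$, but not invariant for $L_n$. The
relative entropy is
$H(\mu|\nu)=\sum_\eta\mu(\eta)\log[\mu(\eta)/\nu(\eta)]$.

Set $\chi=\rho(1-\rho)$, $\be_x=\eta_x-\rho$ and
$\be_A=\prod_{x\in A}\be_x$. Each cylinder function has a unique finite
expansion $f=\sum_A\hat f(A)\,\be_A$. The terms with $|A|=i$ form its part
of degree $i$. We say that $f$ has \emph{degree at least two} if its parts
of degree $0$ and $1$ vanish. The mean of $f$ under the Bernoulli measure
of density $\alpha$ is
$\tilde f(\alpha)=\sum_A\hat f(A)(\alpha-\rho)^{|A|}$.

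\subsection{The density fluctuation field}

Order $\bb Z^d$ lexicographically, so that $e_j>0$ for all $j$. We use the
real Fourier basis of $L^2(\bb T^d)$, $\bb T^d=\bb R^d/\bb Z^d$, given by
$\psi_0=1$, $\psi_m(u)=\sqrt2\cos(2\pi m\cdot u)$ for $m>0$, and
$\psi_m(u)=\sqrt2\sin(2\pi m\cdot u)$ for $m<0$. Let
$\gamma_m=1+\|m\|^2$. The Sobolev space $\mc H_{-r}$ consists of the
distributions $X$ on $\bb T^d$ with
\[
\|X\|^2_{-r}\;=\;\sum_{m\in\bb Z^d}\gamma_m^{-r}\,X(\psi_m)^2\;<\;\infty\;.
\]
The density fluctuation field is
\[
X^n_t(F)\;=\;\frac1{\sqrt{a_nn^d}}\sum_{x\in\bb T^d_n}F(x/n)\,
[\eta^n_x(t)-\rho]\;,\qquad F\in C^\infty(\bb T^d)\;.
\]
Without the time index, $X^n(F)$ stands for the corresponding function on
$\Omega_n$. The same convention applies to other fields.

Let $\mc A=\sum_{j,k}\tilde h'_{j,k}(\rho)\,\partial_j\partial_k$, let
$\xi$ be a standard space-time white noise, and consider the equation
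\begin{equation}\label{she}
\partial_tX_t\;=\;\mc AX_t\;+\;\sqrt{4d\chi}\;\xi_t\;,\qquad X_0=0\;.
\end{equation}
In Fourier coordinates it reads
$X_t(\psi_m)=\int_0^tX_s(\mc A\psi_m)\,ds+\beta^m_t$, where the $\beta^m$
are independent Brownian motions of variance $4d\chi t$.

\begin{theorem}\label{t1}
Let $d\le3$ and $r>d+2$, and assume \eqref{an}. Let $\mu_n$ be probability
measures on $\Omega_n$ with $H(\mu_n|\nu^n_\rho)/a_n\to0$. Then, under
$\bb P_{\mu_n}$, the process $X^n$ converges in law in the Skorohod space
$D([0,T],\mc H_{-r})$ to the solution $X$ of \eqref{she}, which has
continuous paths.
\end{theorem}

\begin{remark}
This contains Theorems 2.1 and 2.2 of \cite{JL}. These assume
$a_n\le\sqrt{\log n}$, a condition relaxed to \eqref{an} in Remark 2.3
there. They also assume $r>(3d+5)/2$ if $d\le2$ and $r>8$ if $d=3$, and
both bounds exceed $d+2$. Since $X$ is continuous, Theorem \ref{t1}
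implies the convergence of the finite-dimensional distributions, and that
of $\int_0^\cdot X^n_s\,ds$ in $C([0,T],\mc H_{-r})$. To our knowledge,
the convergence of $X^n$ itself in dimension $3$ is new.
\end{remark}

\subsection{The main estimate}

For a cylinder function $f$ and $G:\bb T^d_n\to\bb R$, let
\[
W_{f,G}\;=\;\sum_{x\in\bb T^d_n}G_x\,\tau_xf\;,\qquad\text{and set}\qquad
R_n\;=\;n^{d/2-1/6}\;.
\]
From now on, all statements hold for $n\ge n_0$, and in particular
$a_n\ge1$. The integer $n_0$ and the positive constants $C$, $\theta$ may
depend on $d$, $\rho$, $T$, the dynamics and the cylinder function at
hand. They do not depend on $n$, on $G$, or on the Fourier mode $m$.

\begin{theorem}\label{t2}
Let $f$ be a cylinder function of degree at least two. For every
$G:\bb T^d_n\to[-1,1]$ there is a function $U:\Omega_n\to\bb R_+$ such
that
\begin{equation}\label{diss}
\int g\,\big\{L_n+a_n(\kappa\,W_{f,G}-U)\big\}\,g\;d\nu\;\le\;0
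\end{equation}
for all $g:\Omega_n\to\bb R$ and $\kappa\in\{-1,0,1\}$, and
\begin{equation}\label{expU}
\log\int e^{\theta U}\,d\nu\;\le\;C\,a_nR_n\;.
\end{equation}
\end{theorem}

This static statement takes the place of the entropy production estimate
\cite[Theorem 2.7]{JL}, which is neither used nor reproved here.

In Section \ref{sec3} we decompose the density field, state the
Boltzmann-Gibbs principle and prove two concentration inequalities.
Theorem \ref{t2} is proved in Section \ref{sec4}, the Boltzmann-Gibbs
principle in Section \ref{sec5}, and Theorem \ref{t1} in Section
\ref{sec6}.

\section{Outline of the proof of Theorem \ref{t1}}\label{sec3}

We begin with the drift of a Fourier mode. Let $D_j=\tilde c_j(\rho)>0$,
let $h^+_{j,k}$ be the sum of the parts of $h_{j,k}$ of degree two or
more, and set
\begin{gather*}
(\Delta^n_{j,k}F)(u)\;=\;n^2\big\{F(u+\tfrac{e_j}n)-F(u)
-F(u+\tfrac{e_j-e_k}n)+F(u-\tfrac{e_k}n)\big\}\;,\\
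B^n(F)\;=\;\frac1{\sqrt{a_nn^d}}\sum_{j,k=1}^d\sum_{x\in\bb T^d_n}
(\Delta^n_{j,k}F)(x/n)\;\tau_xh^+_{j,k}\;.
\end{gather*}

\begin{asser}\label{as1}
For every $m\in\bb Z^d$,
\[
\mc A\psi_m\;=\;-\lambda(m)\,\psi_m\;,\qquad
L_nX^n(\psi_m)\;=\;-\lambda_n(m)\,X^n(\psi_m)+B^n(\psi_m)\;,
\]
where $\lambda(m)=4\pi^2\sum_jD_jm_j^2$ and
$\lambda_n(m)=\sum_j(D_j+a_n/n^2)\,4n^2\sin^2(\pi m_j/n)$. In particular,
$\lambda_n(m)\ge0$ and $\lambda_n(m)\to\lambda(m)$.
\end{asser}

\begin{proof}
Let $J_j=c_j\,[\be_{e_j}-\be_0]$. As $c_j$ does not involve $\eta_0$ or
$\eta_{e_j}$, the function $(c_j-D_j)[\be_{e_j}-\be_0]$ has degree at
least two. Translations preserve degrees, so \eqref{grad} splits into
\begin{align*}
D_j\,[\be_{e_j}-\be_0]\;&=\;\sum_k\sum_{z\in\bb Z^d}\hat h_{j,k}(\{z\})\,
[\be_{z+e_k}-\be_z]\;,\\
J_j-D_j\,[\be_{e_j}-\be_0]\;&=\;\sum_k\{\tau_{e_k}h^+_{j,k}-h^+_{j,k}\}\;.
\end{align*}
Apply the linear map $\be_z\mapsto z\in\bb R^d$ to the first identity.
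Since $\sum_z\hat h_{j,k}(\{z\})=\tilde h'_{j,k}(\rho)$, we get
$D_je_j=\sum_k\tilde h'_{j,k}(\rho)\,e_k$. Hence
$\mc A=\sum_jD_j\partial_j^2$.

Next, $L^S_n\eta_x=\sum_j(\tau_xJ_j-\tau_{x-e_j}J_j)$ and
$L^V_n\eta_x=\sum_{y\sim x}(\be_y-\be_x)$. By the second identity and two
summations by parts,
\[
L_nX^n(F)\;=\;\sum_j(D_j+a_n/n^2)\,X^n(\Delta^n_{j,j}F)\;+\;B^n(F)\;.
\]
Finally, $\Delta^n_{j,j}\psi_m=-4n^2\sin^2(\pi m_j/n)\,\psi_m$.
\end{proof}

For $\lambda\ge0$ and a c\`adl\`ag path $y:[0,T]\to\bb R$, the solution
$z$ of $z_t=y_t-\lambda\int_0^tz_s\,ds$ is
\[
(\Theta_\lambda y)_t\;=\;y_t-\lambda\int_0^te^{-\lambda(t-s)}y_s\,ds\;.
\]
The map $(\lambda,y)\mapsto\Theta_\lambda y$ is continuous for the uniform
norm, and $\|\Theta_\lambda y\|_\infty\le2\|y\|_\infty$. Let
\[
M^n_t(F)\;=\;X^n_t(F)-X^n_0(F)-\int_0^tL_nX^n_s(F)\,ds
\]
be the Dynkin martingale. By Assertion \ref{as1},
\begin{equation}\label{mild}
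X^n_\cdot(\psi_m)\;=\;\Theta_{\lambda_n(m)}\Big(X^n_0(\psi_m)
+\int_0^\cdot B^n_s(\psi_m)\,ds+M^n_\cdot(\psi_m)\Big)\;,
\end{equation}
while the solution of \eqref{she} is given by
$X_\cdot(\psi_m)=\Theta_{\lambda(m)}\beta^m$.

We will show that the first two terms in the bracket vanish and that the
third converges to $\beta^m$. The second term is handled by the following
result.

\begin{theorem}[Boltzmann-Gibbs principle]\label{bg}
Let $f$ be a cylinder function of degree at least two. For every
$G:\bb T^d_n\to\bb R$ and every probability measure $\mu$ on $\Omega_n$,
\[
\bb E_\mu\Big[\sup_{t\le T}\Big|\int_0^t\frac{W_{f,G}(\eta^n(s))}{n^{d/2}}
\,ds\Big|\Big]\;\le\;C\,\|G\|_\infty\,e^{Ca_n}
\Big\{\frac{H(\mu|\nu)}{n^{d/2}}+\frac1{n^{1/6}}\Big\}\;,
\]
where $C$ and $n_0$ do not depend on $\mu$.
\end{theorem}

Under the hypotheses of Theorem \ref{t1}, and for $\mu=\mu_n$, the
right-hand side is $o(1)\,\|G\|_\infty$, because $e^{Ca_n}=n^{o(1)}$.

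\smallskip\noindent{\bf Concentration inequalities.}
For functions on $\bb T^d_n$, let $\langle\cdot,\cdot\rangle$,
$|\cdot|_1$, $|\cdot|_2$ and $*$ be the scalar product, the norms and the
convolution associated with the counting measure. We use the bounded
differences inequality in its exponential form
\cite[proof of Theorem 6.2]{BLM}: if flipping $\eta_z$ changes
$Z:\Omega_n\to\bb R$ by at most $b_z$, and $\int Z\,d\nu=0$, then
$\int e^Z\,d\nu\le\exp\{\sum_zb_z^2/8\}$.

\begin{lemma}\label{conc}
Let $b>0$, let $B\subset\bb Z^d$ be finite, and set $K=b^2|B|^2$. Let
$\zeta=(\zeta_x:x\in\bb T^d_n)$ be functions on $\Omega_n$ with zero
$\nu$-mean, such that $\zeta_x$ is bounded by $b$ and depends only on
$(\eta_{x+y}:y\in B)$. Then, for all $v,\varphi:\bb T^d_n\to\bb R$ with
$|\varphi|_1\le1$, and all $0<\theta\le1/(4K)$,
\[
\log\int e^{\langle v,\zeta\rangle}\,d\nu\;\le\;\frac K2\,|v|_2^2\;,\qquad
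\log\int e^{\theta|\varphi*\zeta|_2^2}\,d\nu\;\le\;
2\,\theta K\,n^d\,|\varphi|_2^2\;.
\]
\end{lemma}

\begin{proof}
Flipping $\eta_z$ changes $\langle v,\zeta\rangle$ by at most
$b_z=2b\sum_{y\in B}|v_{z-y}|$, and $\sum_zb_z^2\le4K|v|_2^2$. This gives
the first bound.

Let $S$ be the matrix of the convolution by $\varphi$. Its singular values
satisfy $s_i\le|\varphi|_1\le1$ and $\sum_is_i^2=n^d|\varphi|_2^2$. Let
$N$ be a standard Gaussian vector indexed by $\bb T^d_n$. By the first
bound,
\[
\int e^{\theta|S\zeta|_2^2}\,d\nu
\;=\;E\int e^{\sqrt{2\theta}\,\langle S^*N,\zeta\rangle}\,d\nu
\;\le\;E\,e^{\theta K|S^*N|_2^2}
\;=\;\prod_i(1-2\theta Ks_i^2)^{-1/2}\;.
\]
We conclude because $(1-u)^{-1/2}\le e^u$ for $0\le u\le1/2$.
\end{proof}

The density of $\bb P_\mu$ with respect to $\bb P_\nu$ is
$(d\mu/d\nu)(\eta^n(0))$. Hence the entropy inequality
\cite[Appendix 1.8]{KL} gives, for every bounded functional $Z$ of the
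path,
\begin{equation}\label{ent}
\bb E_\mu[Z]\;\le\;H(\mu|\nu)+\log\bb E_\nu[e^Z]\;.
\end{equation}

\begin{lemma}\label{init}
For every $\mu$ and $F$,
$\bb E_\mu|X^n_0(F)|\le2\,\|F\|_\infty\sqrt{[1+H(\mu|\nu)]/a_n}$.
\end{lemma}

\begin{proof}
Assume that $\|F\|_\infty=1$, and let $\alpha>0$. By Lemma \ref{conc} with
$\zeta=\be$ and $K=1$, we have
$\int e^{\alpha|X^n(F)|}d\nu\le2e^{\alpha^2/(2a_n)}$. Apply \eqref{ent} to
$Z=\alpha|X^n_0(F)|$, with $\alpha^2=a_n[1+H(\mu|\nu)]$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec4}

By reversibility, the Dirichlet form $\mc D(g)=-\int g\,L^S_ng\,d\nu$
satisfies
\begin{equation}\label{dir}
\mc D(g)\;\ge\;\frac{\mf c_0}2\sum_{j=1}^d\sum_{x\in\bb T^d_n}
\int(g\circ\sigma^{x,x+e_j}-g)^2\,d\nu\;.
\end{equation}
The theorem is a consequence of the following bound.

\begin{proposition}\label{form}
Let $f$ be a cylinder function of degree at least two. For every
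$G:\bb T^d_n\to[-1,1]$ there is a function $U_{f,G}\ge0$ which satisfies
\eqref{expU} and such that, for all $g:\Omega_n\to\bb R$,
\[
\Big|\int W_{f,G}\,g^2\,d\nu\Big|\;\le\;\frac{n^2}{2a_n}\,\mc D(g)
+\int U_{f,G}\,g^2\,d\nu\;.
\]
\end{proposition}

Its proof requires two elementary lemmas.

\smallskip\noindent{\bf Integration by parts.}
The first one compares a difference of occupation variables with one term
of \eqref{dir}.

\begin{lemma}\label{ibp}
If $h:\Omega_n\to\bb R$ depends neither on $\eta_x$ nor on $\eta_y$, then
for all $g$ and $\epsilon>0$,
\[
\Big|\int h\,(\eta_x-\eta_y)\,g^2\,d\nu\Big|\;\le\;
\frac\epsilon4\int(g\circ\sigma^{x,y}-g)^2\,d\nu
+\frac1\epsilon\int h^2g^2\,d\nu\;.
\]
\end{lemma}

\begin{proof}
Let $g'=g\circ\sigma^{x,y}$. Both $\nu$ and $h$ are invariant under
$\sigma^{x,y}$, so the integral on the left equals
$\frac12\int h\,(\eta_x-\eta_y)(g-g')(g+g')\,d\nu$. Apply Young's
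inequality, and note that
$\int h^2(g+g')^2d\nu\le4\int h^2g^2d\nu$.
\end{proof}

\noindent{\bf Averaging over a box.}
Let $\delta_z$ be the unit mass at $z\in\bb Z^d$. The next lemma is the
only place where the hypothesis $d\le3$ is needed.

\begin{lemma}\label{box}
There are a probability measure $p$ and functions $\Phi_1,\dots,\Phi_d$ on
$\bb Z^d$, all supported in $[0,4n^{2/3}]^d$, such that
\begin{gather}
\delta_0\;=\;p*p\;+\;\sum_{j=1}^d(\delta_0-\delta_{e_j})*\Phi_j\;,
\label{tele}\\
n^d\,|p|_2^2\le R_n\;,\qquad|\Phi_j|_1\le4n^{2/3}\;,\qquad
n^{d-2}\,|\Phi_j|_2^2\le8R_n\;.\label{norms}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell_j=\lceil n^{2/3}\rceil$ for all $j$, except that
$\ell_1=\lceil n^{1/3}\rceil$ when $d=3$. Let $p_j$ be the uniform measure
on the segment $\{ie_j:0\le i<\ell_j\}$. Let $q_j$ vanish off this
segment, with $q_j(ie_j)=1-(i+1)/\ell_j$ on it. Then
$\delta_0-p_j=(\delta_0-\delta_{e_j})*q_j$. Set
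\[
p=p_1*\cdots*p_d\;,\qquad\phi_j=q_j*p_1*\cdots*p_{j-1}\;,\qquad
\Phi_j=(\delta_0+p)*\phi_j\;.
\]
Telescoping gives $\delta_0-p=\sum_j(\delta_0-\delta_{e_j})*\phi_j$, and a
convolution with $\delta_0+p$ gives \eqref{tele}.

The measure $p$ is uniform on $\ell_1\cdots\ell_d$ points. Thus
$n^d|p|_2^2$ is at most $n^{1/3}$, $n^{2/3}$, $n^{4/3}$ for $d=1,2,3$,
while $R_n=n^{1/3}$, $n^{5/6}$, $n^{4/3}$. The function $\phi_j$ lives on
$\ell_1\cdots\ell_j$ points and is bounded by
$(\ell_1\cdots\ell_{j-1})^{-1}$. Therefore
\[
|\Phi_j|_1\;\le\;2\ell_j\;,\qquad
|\Phi_j|_2^2\;\le\;\frac{4\,\ell_j}{\ell_1\cdots\ell_{j-1}}\;\cdot
\]
The last ratio is at most $8n^{2/3}$ if $d\le2$, and at most $8n^{1/3}$ if
$d=3$. This proves \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{form}]
Let $z_A$ be the lexicographically largest point of a finite set $A$, and
let $A'=(A-z_A)\setminus\{0\}$. Factoring out the last variable of each
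monomial, we write
\[
W_{f,G}\;=\;\langle\zeta,\be\rangle\;,\qquad\text{where}\quad
\zeta_x\;=\;\sum_{|A|\ge2}\hat f(A)\,G_{x-z_A}\,\be_{x+A'}\;.
\]
Each $A'$ is non-empty, so $\zeta_x$ has zero mean. Hence $\zeta$
satisfies the hypotheses of Lemma \ref{conc}, with $b=\sum_A|\hat f(A)|$
and with $B$ the union of the sets $A'$ for which $\hat f(A)\ne0$. All
points of $B$ are lexicographically negative.

Regard $p$ and $\Phi_j$ as functions on $\bb T^d_n$, and let
$\check p(z)=p(-z)$. By \eqref{tele},
\begin{equation}\label{split}
W_{f,G}\;=\;\langle p*\zeta,\,\check p*\be\rangle
+\sum_{j=1}^d\sum_{x\in\bb T^d_n}(\Phi_j*\zeta)_x\,(\eta_x-\eta_{x+e_j})\;.
\end{equation}
The function $(\Phi_j*\zeta)_x$ involves only the sites $x+y-z$, with
$y\in B$ and $z$ in the support of $\Phi_j$. The vector $y-z$ is
lexicographically negative and has length $O(n^{2/3})$. For large $n$ it
is therefore different from $0$ and from $e_j$ modulo $n$.

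We may thus apply Lemma \ref{ibp}, with $\epsilon=\mf c_0n^2/a_n$, to each
term of the double sum in \eqref{split}. By \eqref{dir}, the inequality of
the proposition holds with
\[
U_{f,G}\;=\;|p*\zeta|_2^2+|\check p*\be|_2^2
+\sum_{j=1}^d|\varphi_j*\zeta|_2^2\;,\qquad
\varphi_j\;=\;\Big(\frac{a_n}{\mf c_0\,n^2}\Big)^{1/2}\Phi_j\;.
\]
By \eqref{norms} and \eqref{an}, each kernel
$\varphi\in\{p,\check p,\varphi_1,\dots,\varphi_d\}$ satisfies
$|\varphi|_1\le1$ and $n^d|\varphi|_2^2\le Ca_nR_n$. By Lemma \ref{conc},
each of the $d+2$ terms of $U_{f,G}$ satisfies \eqref{expU}. By H\"older's
inequality so does their sum, with a smaller $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $y\sim x$, the change of variables $\eta\mapsto\sigma^x\eta$ shows
that the integral of $(\eta_y-\eta_x)^2[g^2(\sigma^x\eta)-g^2(\eta)]$
equals the integral of $g^2$ times
\[
\frac{1-\rho}\rho\,\eta_x\eta_y+\frac\rho{1-\rho}\,(1-\eta_x)(1-\eta_y)
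-(\eta_y-\eta_x)^2\;=\;\frac{\be_x\,\be_y}\chi\;\cdot
\]
Let $w=(2\chi)^{-1}\sum_{z\sim0}\be_0\be_z$, a cylinder function of degree
two. Summing over $x$ and $y$ gives
$\frac12\int L^V_n(g^2)\,d\nu=\int W_{w,1}\,g^2\,d\nu$. Since
$g\,L^V_ng\le\frac12L^V_n(g^2)$ pointwise,
\[
\int g\,L_ng\,d\nu\;\le\;-n^2\,\mc D(g)+a_n\int W_{w,1}\,g^2\,d\nu\;.
\]
Set $U=U_{f,G}+U_{w,1}$. Proposition \ref{form}, applied to $W_{f,G}$ and
to $W_{w,1}$, yields \eqref{diss}. Schwarz's inequality yields
\eqref{expU}.
\end{proof}

\section{The Boltzmann-Gibbs principle}\label{sec5}

In this section we prove Theorem \ref{bg}. By homogeneity, assume that
$\|G\|_\infty=1$. Write $W=W_{f,G}$ and $H=H(\mu|\nu)$, and let $U$ be the
function given by Theorem \ref{t2}. For $\kappa\in\{-1,0,1\}$, set
\[
Q_\kappa\;=\;a_n(\kappa W-U)\;,\qquad
Z^\kappa_t\;=\;\int_0^tQ_\kappa(\eta^n(s))\,ds\;.
\]
By \eqref{diss}, the $L^2(\nu)$ norm of $g_t=e^{t(L_n+Q_\kappa)}g$ is
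non-increasing in $t$. By the Feynman-Kac formula
\cite[Appendix 1.7]{KL}, $g_t(\eta)$ is the expectation of
$e^{Z^\kappa_t}g(\eta^n(t))$ for the chain started from $\eta$. Therefore,
for all $g$ and $t\ge0$,
\begin{equation}\label{fk}
\bb E_\nu\big[e^{Z^\kappa_t}\,g(\eta^n(t))\big]\;=\;\int g_t\,d\nu
\;\le\;\|g\|_{L^2(\nu)}\;.
\end{equation}
The next two lemmas correspond to two choices of $g$ in this inequality.

\begin{lemma}\label{gron}
Let $u(t)=\bb E_\mu[U(\eta^n(t))]$. Then
$\int_0^Tu(t)\,dt\le C\,e^{Ca_n}(H+R_n)$.
\end{lemma}

\begin{proof}
Take $\kappa=0$ and $g=e^{\theta U/2}$ in \eqref{fk}. By \eqref{expU},
\[
\log\bb E_\nu\Big[\exp\Big\{\frac\theta2\,U(\eta^n(t))
-a_n\int_0^tU(\eta^n(s))\,ds\Big\}\Big]\;\le\;C\,a_nR_n\;.
\]
Hence, by \eqref{ent},
\[
\frac\theta2\,u(t)\;\le\;H+C\,a_nR_n+a_n\int_0^tu(s)\,ds\;.
\]
Gronwall's lemma gives
$u(t)\le(2/\theta)\,(H+Ca_nR_n)\,e^{2a_nt/\theta}$, which we integrate.
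\end{proof}

\begin{lemma}\label{max}
For $\kappa=\pm1$, we have
$\bb E_\mu[\sup_{t\le T}Z^\kappa_t]\le H+C\log n$.
\end{lemma}

\begin{proof}
Since $U\ge0$, we have $Q_\kappa\le Ca_nn^d$. Thus, for all $t\le T$,
\[
e^{Z^\kappa_t}\;=\;1+\int_0^tQ_\kappa(\eta^n(s))\,e^{Z^\kappa_s}\,ds
\;\le\;1+C\,a_nn^d\int_0^Te^{Z^\kappa_s}\,ds\;.
\]
By \eqref{fk} with $g=1$, $\bb E_\nu[e^{Z^\kappa_s}]\le1$ for every $s$.
Consequently,
\[
\bb E_\nu\Big[\exp\Big\{\sup_{t\le T}Z^\kappa_t\Big\}\Big]
\;\le\;1+C\,T\,a_nn^d\;,
\]
and the lemma follows from \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bg}]
As $Z^\kappa_0=0$, the suprema in Lemma \ref{max} are non-negative. Hence
\[
\sup_{t\le T}\Big|\int_0^tW(\eta^n(s))\,ds\Big|\;\le\;
\frac1{a_n}\sum_{\kappa=\pm1}\sup_{t\le T}Z^\kappa_t
+\int_0^TU(\eta^n(s))\,ds\;.
\]
By the two lemmas, and since $\log n\le CR_n$, the expectation of the
right-hand side is at most $Ce^{Ca_n}(H+R_n)$. Divide by $n^{d/2}$.
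\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec6}

In this section the chain starts from $\mu_n$, and the constants may
depend on the sequence $(\mu_n)$. We have $\|\psi_m\|_\infty\le\sqrt2$ and
$\|\Delta^n_{j,k}\psi_m\|_\infty\le\|\partial_j\partial_k\psi_m\|_\infty
\le C\gamma_m$. By Lemma \ref{init} and Theorem \ref{bg}, there is a
sequence $\epsilon_n\to0$, independent of $m$, such that
\begin{equation}\label{err}
\bb E_{\mu_n}\Big[\,|X^n_0(\psi_m)|+\sup_{t\le T}\Big|\int_0^t
B^n_s(\psi_m)\,ds\Big|\,\Big]\;\le\;\epsilon_n\,\gamma_m\;.
\end{equation}

The predictable covariation of $M^n(F_1)$ and $M^n(F_2)$ is
$\int_0^t\Gamma^n_s(F_1,F_2)\,ds$ \cite[Lemma A1.5.1]{KL}, where
\begin{equation}\label{qv}
\begin{aligned}
\Gamma^n(F_1,F_2)\;&=\;\frac1{a_nn^d}\sum_{j,x}c_j(\tau_x\eta)\,
(\eta_{x+e_j}-\eta_x)^2\,(\nabla^n_jF_1\,\nabla^n_jF_2)(x/n)\\
&+\;\frac1{n^d}\sum_x(F_1F_2)(x/n)\sum_{y\sim x}(\eta_y-\eta_x)^2
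\end{aligned}
\end{equation}
and $(\nabla^n_jF)(u)=n[F(u+e_j/n)-F(u)]$.

\begin{lemma}\label{mode}
For every $m\in\bb Z^d$,
$\bb E_{\mu_n}[\sup_{t\le T}|X^n_t(\psi_m)|]\le C\gamma_m$. The same bound
holds for $X$.
\end{lemma}

\begin{proof}
By \eqref{qv}, $\Gamma^n(\psi_m,\psi_m)\le C\gamma_m$ for every
configuration. Doob's inequality gives
$\bb E_{\mu_n}[\sup_{t\le T}|M^n_t(\psi_m)|]\le C\gamma_m^{1/2}$. Now use
\eqref{mild}, \eqref{err} and
$\|\Theta_\lambda y\|_\infty\le2\|y\|_\infty$. The last inequality also
gives the bound for $X_\cdot(\psi_m)=\Theta_{\lambda(m)}\beta^m$.
\end{proof}

We use the martingale central limit theorem in the following form
\cite[Theorem 7.1.4]{EK}. Consider a sequence of $\bb R^k$-valued
martingales starting from $0$, whose jumps are bounded by deterministic
constants tending to $0$. Suppose that their predictable covariation
matrices are continuous in time and converge in probability, for each $t$,
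to $t\Sigma$, with $\Sigma$ deterministic. Then the martingales converge
in law, in the Skorohod topology, to a Brownian motion with covariance
$t\Sigma$.

\begin{lemma}\label{clt}
For every finite $\Lambda\subset\bb Z^d$, the process
$(M^n(\psi_m):m\in\Lambda)$ converges in law to $(\beta^m:m\in\Lambda)$.
\end{lemma}

\begin{proof}
The jumps of $M^n(\psi_m)$ are bounded by $C(a_nn^d)^{-1/2}$. Fix
$m,m'\in\Lambda$ and let $F=\psi_m\psi_{m'}$. For these test functions the
first line of \eqref{qv} is $O(1/a_n)$. In the second line we insert
\[
(\eta_y-\eta_x)^2\;=\;2\chi+(1-2\rho)(\be_x+\be_y)-2\,\be_x\be_y\;.
\]
With $G_x=F(x/n)$, and $w$ as in the proof of Theorem \ref{t2}, we obtain
\[
\Gamma^n(\psi_m,\psi_{m'})\;=\;4d\chi\int_{\bb T^d}F\,du
+4d(1-2\rho)\sqrt{\frac{a_n}{n^d}}\;X^n(F)
-\frac{4\chi}{n^d}\,W_{w,G}+o(1)\;,
\]
uniformly in the configuration. The first term is $4d\chi$ if $m=m'$, and
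$0$ otherwise. As $F$ is a finite linear combination of Fourier modes, the
time integral of the second term vanishes in $L^1(\bb P_{\mu_n})$ by Lemma
\ref{mode}. So does that of the third, by Theorem \ref{bg}. Since $T$ is
arbitrary, the martingale central limit theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\pi_N$ be the projection of $\mc H_{-r}$ on the modes $\|m\|\le N$.
Skorohod convergence to a continuous path is uniform convergence, and
$\Theta$ is jointly continuous. Hence \eqref{mild}, \eqref{err}, Lemma
\ref{clt} and the limit $\lambda_n(m)\to\lambda(m)$ show that $\pi_NX^n$
converges in law to $\pi_NX$ for every $N$.

On the other hand, $\|Y\|_{-r}\le\sum_m\gamma_m^{-r/2}|Y(\psi_m)|$ for
every distribution $Y$. By Lemma \ref{mode}, for all $n\ge n_0$,
\[
\bb E_{\mu_n}\Big[\sup_{t\le T}\|X^n_t-\pi_NX^n_t\|_{-r}\Big]\;\le\;
C\sum_{\|m\|>N}\gamma_m^{1-r/2}\;.
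\]
The right-hand side vanishes as $N\to\infty$ because $r>d+2$. The same
bound holds for $X$. Thus $X$ is a uniform limit in probability of the
continuous processes $\pi_NX$, and has continuous paths in $\mc H_{-r}$.

The Skorohod distance is bounded by the uniform one. We may therefore
exchange the limits in $n$ and $N$ \cite[Theorem 3.2]{B}, and conclude
that $X^n$ converges in law to $X$ in $D([0,T],\mc H_{-r})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} P. Billingsley: \emph{Convergence of Probability Measures},
2nd edition. Wiley, 1999.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart: \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford University
Press, 2013.

\bibitem{BR} T. Brox, H. Rost: Equilibrium fluctuations of stochastic
particle systems: the role of conserved quantities. Ann. Probab.
\textbf{12}, 742--759 (1984).

\bibitem{CY} C.-C. Chang, H.-T. Yau: Fluctuations of one dimensional
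Ginzburg-Landau models in nonequilibrium. Comm. Math. Phys. \textbf{145},
209--234 (1992).

\bibitem{EK} S. N. Ethier, T. G. Kurtz: \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{FLS} T. Funaki, C. Landim, S. Sethuraman: Linear fluctuation of
interfaces in Glauber-Kawasaki dynamics. arXiv:2412.04015 (2024).

\bibitem{HKZ} D. Hsu, S. M. Kakade, T. Zhang: A tail inequality for
quadratic forms of subgaussian random vectors. Electron. Commun. Probab.
\textbf{17}, no. 52 (2012).

\bibitem{JL} M. Jara, C. Landim: The stochastic heat equation as the limit
of a stirring dynamics perturbed by a voter model. arXiv:2008.03076
(2020). Statement numbers refer to this version.

\bibitem{JM1} M. Jara, O. Menezes: Non-equilibrium fluctuations for a
reaction-diffusion model via relative entropy. arXiv:1810.03418 (2018).

\bibitem{JM2} M. Jara, O. Menezes: Non-equilibrium fluctuations of
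interacting particle systems. arXiv:1810.09526 (2018).

\bibitem{KL} C. Kipnis, C. Landim: \emph{Scaling Limits of Interacting
Particle Systems}. Springer, 1999.

\bibitem{LS} C. Landim, S. Sethuraman: Non-equilibrium fluctuations of
gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897
(2026).

\bibitem{Y} H.-T. Yau: Relative entropy and hydrodynamics of
Ginzburg-Landau models. Lett. Math. Phys. \textbf{22}, 63--80 (1991).

\end{thebibliography}

\end{document}
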